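\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\hoist}{hoist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\Henv}{\HH_{\mathit{env}}}
\newcommand{\I}{\mathbf I}
\newcommand{\Z}{\mathbf 0}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
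\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\qwp}[2]{\mathit{qwp}\sem{#1}(#2)}
\newcommand{\qwlp}[2]{\mathit{qwlp}\sem{#1}(#2)}
\newcommand{\qwxp}[2]{\mathit{qw(l)p}\sem{#1}(#2)}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\done}{{\downarrow}}
\newcommand{\err}{\langle\lightning\rangle}

\title{Optimal Elimination of Conditioning in Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gehnen, Unruh and Katoen proved that the conditional weakest preconditions of a quantum program give the conditional expected rewards of its operational Markov chain. This paper extends the correspondence from rewards to the whole conditioned chain: it is the chain of an observation-free program, started in a reweighted input state. The reweighting is nonlinear in general. For every program, possibly diverging and infinite-dimensional, we determine the exact error exponent of the best observation-free simulation from $n$ copies of an unknown input. Rejection sampling is not optimal. If the probability of passing the observations varies by a large factor $\kappa$ over the inputs, its exponent is about $1/\kappa$. The optimum is about $2/\kappa$ for exact simulation with reported failures. For approximate simulation it lies between about $4/\kappa$ and $8/\kappa$, depending on how much coherence the program preserves.
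\end{abstract}

\tableofcontents

\section{Introduction}

An observe statement restricts attention to those runs of a quantum program in which a measurement has a prescribed outcome. This is convenient for specification and analysis, but no device can force an outcome. To execute a conditioned program, one needs an ordinary program with the same behaviour.

Gehnen, Unruh and Katoen~\cite{GUK} added observations to the quantum while-language. Their main theorem says that the conditional (liberal) expected reward of a program $S$, for postcondition $P$ and input $\rho$, is
\begin{equation}\label{eq:guk}
 \mathit{C(L)ER}^S_\rho(P)=\frac{\tr(\qwxp SP\rho)}{\tr(B\rho)},\qquad\text{where } B=\qwlp S\I .
\end{equation}
This describes the conditioned program one terminal reward at a time. It does not identify the conditioned process, nor does it say whether a program without observations can produce these values. For probabilistic programs, observations can be removed by hoisting or by rejection sampling~\cite{Olmedo}. The quantum versions of both are left as future work in~\cite{GUK}.

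The quantum case differs because a program can neither inspect nor copy its input. We show that the difficulty is confined to a single observation at the start of the program. Removing that observation takes several copies of the input, and we determine asymptotically how many.

\paragraph*{Related Work}
The calculus of~\cite{GUK} builds on quantum weakest preconditions~\cite{DP,Ying}. Later work admits unbounded expectations~\cite{GUK2,Yu}, which is a different direction from ours. Hoisting for probabilistic programs is due to~\cite{Nori,Olmedo}. Our transformation combines that idea with the quantum Doob transform, which conjugates Kraus operators by square roots of positive operators in order to make rare trajectories typical~\cite{Carollo,Cilluffo}; see also~\cite{Li}. Non-invertible operators are handled as in Douglas' lemma~\cite{Douglas}.

It is known that replacing a postselected operation by a channel on \emph{one} copy is tied to its success probability being independent of the input~\cite{Gavorova,Wang}. For classical distributions, the sample complexity of approximate rejection sampling is studied in~\cite{BP}, and the minimax error under an upper bound on the density ratio in~\cite{Shin}. Proposition~\ref{prop:singular} is an elementary counterpart of such results. Our gain over rejection sampling occurs when the success probability is bounded below on all inputs. We know of no earlier determination of the optimal exponent in that regime.

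Several of our tools are familiar elsewhere. Bernstein expansions of analytic functions are used for Bernoulli factories~\cite{NP}, Chebyshev polynomials for estimators of small bias~\cite{WY}, and the three-lines theorem in population recovery~\cite{PSW}. The span of products of Kraus operators is the noncommutative graph of~\cite{DSW}, and it also governs the limits of quantum metrology~\cite{ZJ}.

\paragraph*{Main Contributions}
\begin{itemize}
\item Correspondence of runs: For every program $S$ there is an observation-free program $\hat S$ whose runs from the state $B^{1/2}\rho B^{1/2}/\tr(B\rho)$ are distributed as the conditioned runs of $S$ from $\rho$ (Theorem~\ref{thm:hoist}). Equation~\eqref{eq:guk} is the special case of terminal rewards.
\item Optimal elimination: The least worst-case error of an observation-free simulation from $n$ copies has exponent
\[ \min\{R_1(d),\,R_{1/2}(c)\} \]
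(Theorem~\ref{thm:main}). Here $R_1$ and $R_{1/2}$ are explicit functions, $d$ is the distance from $\I$ to the multiples of $B$, and $c$ is its distance to the Kraus span of the program. The only assumption is that~\eqref{eq:guk} is defined for some input. This is our main result.
\item Optimal exact simulation: If failures must be reported and all other outputs must be exact, the least failure probability is $\Theta(d^n)$. Under the promise $\tr(B\rho)>z$ it is $\Theta(\min\{d,1-z/\|B\|\}^n)$ (Theorem~\ref{thm:exact}).
\end{itemize}
As in~\cite{GUK}, programs may use arbitrary unitaries and measurements. We count copies of the input and make no claim about circuit size.

\paragraph*{Structure}
Section~\ref{sec:prelim} fixes notation and states what we use from~\cite{GUK}. Section~\ref{sec:hoist} moves all observations to the front of a program, and Section~\ref{sec:remove} removes the remaining one. Examples follow in Section~\ref{sec:examples} and open questions in Section~\ref{sec:conclusion}. The longer proofs are given in full in Appendix~\ref{app}.

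\section{Preliminaries}\label{sec:prelim}

\subsection{Operators and Channels}
Hilbert spaces are separable. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $\sqsubseteq$ for the Loewner order. A \emph{state} is a density operator, and the \emph{distance} of two states is $\frac12\|\rho-\sigma\|_1$. A \emph{predicate} is an operator $P$ with $\Z\sqsubseteq P\sqsubseteq\I$. A \emph{measurement} is a countable family with $\sum_mM_m^\dagger M_m=\I$ in the strong operator topology. Identity factors in tensor products are often omitted.

The \emph{effect} of a bounded linear map $\cA$ on trace class operators is the operator $F$ with $\tr\cA(\rho)=\tr(F\rho)$. A \emph{channel} is a completely positive (CP) map with effect $\I$. Channels contract the trace norm. Every CP map has a countable Kraus family, or equivalently a \emph{dilation} $\cA(\rho)=\tr_\GG(V\rho V^\dagger)$. Any two dilations of a map are related by a partial isometry on the auxiliary space, and so are any two purifications of a positive trace class operator.

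We use three standard inequalities.
\begin{itemize}
\item Powers--St{\o}rmer~\cite{PS}: $\|\omega_0^{1/2}-\omega_1^{1/2}\|_2^2\le\|\omega_0-\omega_1\|_1$ for positive trace class $\omega_0,\omega_1$.
\item Three lines: Let $f$ be entire and $2\pi$-periodic, with $|f|\le C_0$ on $\mathbb R$ and $|f|\le C_1$ on $\mathbb R+ig$. Then $|f(i\gamma)|\le C_0^{1-\gamma/g}C_1^{\gamma/g}$ for $0<\gamma<g$.
\item Markov: $\max_{[-d,d]}|p'|\le(n^2/d)\max_{[-d,d]}|p|$ for polynomials $p$ of degree at most $n$.
\end{itemize}

\subsection{Quantum Programs with Observations}
Programs have finitely many Boolean and integer quantum variables, with joint state space $\HH$. Their syntax is
\begin{align*}
 S::={}&\kw{skip}\mid q:=0\mid \bar q:=U\bar q\mid \kw{observe}(\bar q,O)\mid S_1;S_2\\
 &\mid \kw{measure}\ M[\bar q]:\{S_m\}_m\mid \kw{while}\ M[\bar q]=1\ \kw{do}\ S',
\end{align*}
where $U$ is unitary, $O$ is a projection and $M$ is a measurement, with outcomes $0,1$ in the case of a loop. We drop $\bar q$ when an operator is regarded as acting on all variables. A two-outcome measure statement is also written as a conditional. The empty program is $\done$, and $\done;S\equiv S$.

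We describe the operational Markov chain of~\cite{GUK} through \emph{moves}. A move of a program is a pair $(\cA_m,R_m)$ of a CP map and a remaining program.
\begin{itemize}
\item Each of the four atomic statements has one move, with remainder $\done$. Its map sends $\sigma$ to $\sigma$, $\sum_j\ket0\bra j_q\,\sigma\,\ket j\bra0_q$, $U\sigma U^\dagger$ and $O\sigma O$, respectively.
\item A measure statement has the moves $(\sigma\mapsto M_m\sigma M_m^\dagger,\ S_m)$. A loop $W$ with body $S'$ has two moves of this form, with remainders $R_0\equiv\done$ and $R_1\equiv S';W$.
\item The moves of $S_1;S_2$ are $(\cA_m,\ R_m;S_2)$, where $(\cA_m,R_m)$ ranges over the moves of $S_1$.
\item For convenience, $\done$ has one idle move $(\mathrm{id},\done)$.
\end{itemize}
In the configuration $\langle R,\sigma\rangle$, move $m$ is taken with probability $\tr\cA_m(\sigma)$ and leads to $\langle R_m,\cA_m(\sigma)/\tr\cA_m(\sigma)\rangle$. With the remaining probability an observation is violated and the run stops in $\err$. The \emph{record} of a run is its sequence of move indices. A run \emph{diverges} if it reaches neither $\done$ nor $\err$.

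\subsection{Weakest Preconditions and Rewards}
Let $\EE_S(\rho)=\sum_\sigma\Pr(\lozenge\langle\done,\sigma\rangle)\,\sigma$, where the chain starts in $\langle S,\rho\rangle$. This is the sum, over all terminating records, of the composed maps of their moves, so $\EE_S$ is a CP map. The expected reward for a predicate $P$ is $\mathit{ER}^S_\rho(P)=\tr(P\EE_S(\rho))$. Its liberal version $\mathit{LER}^S_\rho(P)$ adds the probability of divergence. Division by $\Pr(\neg\lozenge\err)$ gives $\mathit{C(L)ER}^S_\rho(P)$.

By~\cite[Sections~3.2, 4.2 and~4.6]{GUK}, the weakest (liberal) preconditions are predicates that satisfy
\begin{equation}\label{eq:dual}
 \tr(\qwxp SP\rho)=\mathit{(L)ER}^S_\rho(P),\qquad \tr(B_S\rho)=\Pr(\neg\lozenge\err),\qquad B_S:=\qwlp S\I .
\end{equation}
The transformer $\mathit{qwlp}$ of an atomic statement is the adjoint of its map. For $S_1;S_2$ it is the composition of the two transformers, and for a measure statement it is $Q\mapsto\sum_mM_m^\dagger\qwlp{S_m}QM_m$. For a loop $W$ with body $S'$, the predicate $L=\qwlp WQ$ satisfies
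\begin{equation}\label{eq:fix}
 L=M_0^\dagger QM_0+M_1^\dagger\,\qwlp{S'}L\,M_1 .
\end{equation}
Indeed, \cite{GUK} obtains $L$ as the decreasing limit of the iterates of the right-hand side starting from $\I$, and~\eqref{eq:dual} allows passage to the limit. We put $\qwlp\done Q=Q$.

\section{Hoisting Observations}\label{sec:hoist}

\subsection{The Transformation}
We reweight each measurement by the probability that the rest of the run violates no observation. The next lemma does this without inverting an operator and without adding outcomes, so it also applies to loop guards.

\begin{lemma}\label{lem:tilt}
Let $\{M_m\}$ be a measurement, let $G_m$ be predicates, and put $A=\sum_mM_m^\dagger G_mM_m$. There is a measurement $\{\hat M_m\}$ with the same outcomes such that $\hat M_mA^{1/2}=G_m^{1/2}M_m$ for all $m$. We call it a \emph{tilt} of $M$ by $(G_m)_m$.
\end{lemma}
\begin{proof}
Let $V:\HH\to\bigoplus_m\HH$ be the isometry $\psi\mapsto(M_m\psi)_m$, and let $G=\bigoplus_mG_m$. Then $\|G^{1/2}V\psi\|=\|A^{1/2}\psi\|$. Hence $A^{1/2}\psi\mapsto G^{1/2}V\psi$ extends to an isometry from $(\ker A)^\perp$ into $(\ker G)^\perp$. Also, $V$ maps $\ker A$ isometrically into $\ker G$. The direct sum of these two maps is an isometry $\HH\to\bigoplus_m\HH$. Its components are the operators $\hat M_m$.
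\end{proof}

\begin{definition}
For a program $S$ and a predicate $Q$, the observation-free program $\hoist(S,Q)$ is defined recursively.
\begin{itemize}
\item The programs $\done$, $\kw{skip}$ and $\bar q:=U\bar q$ are unchanged.
\item $\hoist(\kw{observe}(O),Q)\equiv\kw{if}\ \hat M=1\ \kw{then}\ \kw{skip}\ \kw{else}\ \kw{skip}$, where $\hat M$ is a tilt of $(M_0,M_1)=(\I-O,O)$ by $(\Z,Q)$.
\item $\hoist(q:=0,Q)\equiv q:=0;\ \hoist(\kw{observe}(q,\proj0),Q)$.
\item $\hoist(S_1;S_2,Q)\equiv\hoist(S_1,\qwlp{S_2}Q);\ \hoist(S_2,Q)$.
\item $\hoist(\kw{measure}\ M:\{S_m\},Q)\equiv\kw{measure}\ \hat M:\{\hoist(S_m,Q)\}$, where $\hat M$ is a tilt of $M$ by $(\qwlp{S_m}Q)_m$.
\item For $W\equiv\kw{while}\ M=1\ \kw{do}\ S'$, let $L=\qwlp WQ$ and let $\hat M$ be a tilt of $M$ by $(Q,\qwlp{S'}L)$. Then $\hoist(W,Q)\equiv\kw{while}\ \hat M=1\ \kw{do}\ \hoist(S',L)$.
\end{itemize}
We fix one tilt for each choice of arguments and write $\hat S\equiv\hoist(S,\I)$.
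\end{definition}

On the inputs of interest, the conditionals inserted by the second and third clauses have outcome $1$ almost surely. We count the code that replaces an atomic statement, executed with this outcome, as a single move. The moves of $\hat S$ are then indexed like those of $S$.

\subsection{Correspondence of Markov Chains}

\begin{theorem}\label{thm:hoist}
Let $S$ be a program, $B=B_S$, and $\rho$ a state with $\tr(B\rho)>0$. Put $\hat\rho=B^{1/2}\rho B^{1/2}/\tr(B\rho)$.
\begin{enumerate}
\item The record of $S$ from $\rho$, conditioned on $\neg\lozenge\err$, has the same distribution as the record of $\hat S$ from $\hat\rho$.
\item If a finite record of positive conditional probability leads $S$ to $\langle R,\sigma\rangle$, then it leads $\hat S$ to $\langle\hat R,\,B_R^{1/2}\sigma B_R^{1/2}/\tr(B_R\sigma)\rangle$. In particular, the final states agree.
\item $\qwxp SP=B^{1/2}\,\qwxp{\hat S}P\,B^{1/2}$ for every predicate $P$.
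\end{enumerate}
\end{theorem}
\begin{proof}
A structural induction extends the identity of Lemma~\ref{lem:tilt} to every move. The square roots then telescope along a record; see Appendix~\ref{app:hoist}.
\end{proof}

Thus the conditional expectation of any nonnegative measurable function of the record is an ordinary expectation for $\hat S$. This covers, for example, all moments of the number of loop iterations and all measurable properties of diverging runs. For terminal rewards we get
\[ \mathit{C(L)ER}^S_\rho(P)=\mathit{(L)ER}^{\hat S}_{\hat\rho}(P)=\tr(\qwxp{\hat S}P\hat\rho), \]
which is~\eqref{eq:guk} by the third item.

For an operator $K$ with $\|K\|\le1$, let $\kw{observe}(K)$ abbreviate $\kw{if}\ M=1\ \kw{then}\ \kw{skip}\ \kw{else}\ \kw{observe}(\Z)$, where $M_1=K$ and $M_0=(\I-K^\dagger K)^{1/2}$. The third item and~\eqref{eq:dual} give a normal form.

\begin{corollary}\label{cor:normal}
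The programs $S$ and $\kw{observe}(B^{1/2});\hat S$ have the same map $\EE$ and the same probability of a violation on every input.
\end{corollary}

\section{Removing the Last Observation}\label{sec:remove}

Fix a program $S$ with $B=B_S\ne\Z$. Let $a$ and $b$ be the least and greatest points of the spectrum of $B$.

\subsection{Simulators}
Divergence is one of the possible results of a conditioned program, so we adjoin a vector for it. Let $\HH_\bot=\HH\oplus\mathbb C\ket\bot$ and
\[ \FF(\rho)=\EE_S(\rho)+\tr(\qwlp S\Z\rho)\,\proj\bot . \]
This map is CP and has effect $B$. As in the definition of the diamond norm, the input may be entangled with an environment that $S$ does not touch. We model it by one further integer variable with state space $\Henv$, whose state is retained also on divergence. Section~\ref{sec:rewards} treats the problem without an environment. The \emph{posterior} of a state $\rho$ on $\HH\otimes\Henv$ with $\tr(B\rho)>0$ is
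\[ \post(\rho)=\frac{(\FF\otimes\mathrm{id})(\rho)}{\tr(B\rho)} . \]
The two rewards in~\eqref{eq:guk} are the expectations of $P\oplus0$ and $P\oplus1$ in this state.

\begin{definition}
Let $n\ge1$ and $0\le z<b$. A state $\rho$ on $\HH\otimes\Henv$ is \emph{admissible} if $\tr(B\rho)>z$.
\begin{enumerate}
\item A \emph{simulator} is a channel $\Phi$ from $(\HH\otimes\Henv)^{\otimes n}$ to $\HH_\bot\otimes\Henv$. The optimal error is
\[ \varepsilon_n^z=\inf_\Phi\ \sup_{\rho\text{ admissible}}\ \tfrac12\|\Phi(\rho^{\otimes n})-\post(\rho)\|_1 . \]
\item An \emph{exact simulator} is a CP map $\Phi$ between the same spaces, with effect at most $\I$, such that $\Phi(\rho^{\otimes n})$ is a multiple of $\post(\rho)$ for all admissible $\rho$. The optimal failure probability is
\[ \delta_n^z=\inf_\Phi\ \sup_{\rho\text{ admissible}}\ \bigl(1-\tr\Phi(\rho^{\otimes n})\bigr) . \]
\end{enumerate}
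For $z=0$ there is no promise beyond the posterior being defined, and we write $\varepsilon_n$ and $\delta_n$.
\end{definition}

Simulators include all adaptive and collective strategies on $n$ copies. Conversely, a simulator can be written as one observation-free measure statement built from its Kraus operators, with a flag for $\bot$.

\emph{Rejection sampling} applies $\FF/b$ to one copy after another and returns the first success, together with the environment of that copy. In the terms of Corollary~\ref{cor:normal}, it tests copies with the operator $(B/b)^{1/2}$ and runs $\hat S$ on the first that passes. It is exact and fails with probability $(1-\tr(B\rho)/b)^n$, whose supremum is $(1-a/b)^n$.

\subsection{The Optimal Error Exponent}
The answer depends on two numbers attached to the program.

\begin{definition}
Let $V:\HH\to\HH_\bot\otimes\GG$ be a dilation of $\FF$. The \emph{Kraus span} of $S$ is
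\[ \KK=\{V^\dagger(\I\otimes h)V\mid h\text{ a bounded operator on }\GG\}. \]
We put
\[ d=\inf_{t\in\mathbb R}\|\I-tB\|=\frac{b-a}{b+a},\qquad c=\inf_{F\in\KK}\|\I-F\| . \]
\end{definition}
The space $\KK$ does not depend on the dilation. If $\FF$ has finitely many Kraus operators $E_j$, it is the span of the products $E_j^\dagger E_k$. Since $B=V^\dagger V\in\KK$, we have $0\le c\le d\le1$.

To define the exponents, let
\[ J(s)=\sup_{g\in\mathbb R}\,(sg-\ln\cosh g)=\frac{(1+s)\ln(1+s)+(1-s)\ln(1-s)}2=\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)} \]
for $0\le s\le1$. The function $J(s)/s$ is convex and increases strictly from $0$ to $\ln2$. Let $\beta$ be its inverse, extended by $\beta(t)=1$ for $t\ge\ln2$.

\begin{definition}
For $\lambda\in\{\frac12,1\}$ and $0<d<1$, let
\[ R_\lambda(d)=\gamma\,\beta(\lambda\gamma),\qquad\text{where }\gamma=\arcosh(1/d). \]
At the endpoints, $R_\lambda(0)=\infty$ and $R_\lambda(1)=0$.
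\end{definition}
Both functions are continuous and decreasing. Since $\beta$ is increasing and concave with $\beta(0)=0$, we have $R_{1/2}\le R_1\le2R_{1/2}$.

\begin{theorem}\label{thm:main}
For every program with $B\neq\Z$,
\[ \lim_{n\to\infty}-\frac1n\ln\varepsilon_n=\min\{R_1(d),\,R_{1/2}(c)\}. \]
If $d=0$, then $\varepsilon_n=0$ for all $n$. If $d=1$, then $\varepsilon_n\ge\frac12$ for all $n$.
\end{theorem}
\begin{proof}
If $d=0$, then $B=b\I$ and rejection sampling never fails. The case $d=1$ is Proposition~\ref{prop:singular} below with $z=0$. For $0<d<1$, the lower bound on $\varepsilon_n$ is proved in Appendix~\ref{app:lower} and the matching upper bound in Appendix~\ref{app:upper}.
\end{proof}

For $0<d<1$, the number of copies needed for error $\varepsilon\to0$ is therefore
\[ (1+o(1))\,\frac{\ln(1/\varepsilon)}{\min\{R_1(d),R_{1/2}(c)\}} . \]

The two terms arise as follows. The output of a simulator is a polynomial in $\rho$, whereas the posterior has a pole on the hyperplane $\tr(B\rho)=0$. Rejection sampling approximates $1/\tr(B\rho)$ by a geometric series. Chebyshev polynomials approximate it better, but their error oscillates, so the trace of the output needs a correction of varying sign. A correction from the Kraus span can be almost of constant size without destroying complete positivity. This gives $R_1(d)$. Other corrections disturb the output at second order, so their size must stay below about $\sqrt\varepsilon$. This gives $R_{1/2}(c)$.

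\subsection{Exact Simulation}
For exact simulators we find the optimum up to a constant factor, for every promise.

\begin{theorem}\label{thm:exact}
Let $0\le z<b$ and $\mu=\min\{d,\,1-z/b\}$. There is a constant $C$, depending only on $d$, such that $\mu^n\le\delta_n^z\le C\mu^n$ for all $n\geq 1$.
\end{theorem}

For $0<d<1$, rejection sampling therefore has the optimal exponent exactly when $z$ is at least the harmonic mean $2ab/(a+b)$. If $B$ is not invertible, it is optimal up to a factor of two even among approximate simulators.

\begin{proposition}\label{prop:singular}
If $a=0$, then $\frac12(1-z/b)^n\le\varepsilon_n^z\le(1-z/b)^n$ for all $n\geq 1$ and $0\le z<b$.
\end{proposition}
Both statements are proved in Appendix~\ref{app:exact}.

\subsection{Conditional Expected Rewards}\label{sec:rewards}
Suppose that there is no environment and that only the rewards in~\eqref{eq:guk} have to be reproduced. Let $T$ range over observation-free programs on $n$ copies of the variables of $S$, with any further variables starting in $\ket0$. Put
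\[ \varepsilon^\circ_n=\inf_T\ \sup_{\rho,P}\ \bigl|\mathit{C(L)ER}^S_\rho(P)-\mathit{(L)ER}^T_{\rho^{\otimes n}}(P)\bigr| . \]
The supremum is over states on $\HH$ with $\tr(B\rho)>0$, over predicates $P$ on $\HH$, and over both kinds of reward. In $T$, the predicate refers to the first copy. For every nontrivial program, this relaxation changes the exponent by a factor of at most two.

\begin{proposition}\label{prop:rewards}
We have $\varepsilon_n^\circ\le\varepsilon_n$. If $0<d<1$ and some reward $\mathit{C(L)ER}^S_\rho(P)$ is not constant in $\rho$, then every limit point of $-\frac1n\ln\varepsilon_n^\circ$ lies in $[R_{1/2}(d),R_1(d)]$.
\end{proposition}
The proof is in Appendix~\ref{app:exact}.

\section{Examples}\label{sec:examples}

\subsection{A Noisy Observation of One Qubit}
Let $\kappa>1$ and $K=\diag(\kappa^{-1/2},1)$. The program $S_{\mathit{coh}}\equiv\kw{observe}(K)$ conditions on evidence that is $\kappa$ times as likely for $\ket1$ as for $\ket0$. Let $S_{\mathit{meas}}$ first measure the qubit in the computational basis and then run $S_{\mathit{coh}}$. Both programs have $B=K^2$, so
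\[ d=\frac{\kappa-1}{\kappa+1},\qquad \gamma=\ln\frac{\sqrt\kappa+1}{\sqrt\kappa-1}. \]
The Kraus span of $S_{\mathit{coh}}$ is $\mathbb CB$, which gives $c=d$. That of $S_{\mathit{meas}}$ consists of the diagonal matrices, which gives $c=0$. The table lists the resulting exponents. Its last column uses $\gamma\sim2/\sqrt\kappa$ and $\beta(t)\sim2t$ for $t\to0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & exponent & $\kappa=9$ & $\kappa\to\infty$\\\hline
rejection sampling & $\ln\frac\kappa{\kappa-1}$ & $0.118$ & $\sim1/\kappa$\\
optimal exact simulator & $\ln\frac{\kappa+1}{\kappa-1}$ & $0.223$ & $\sim2/\kappa$\\
optimal simulator for $S_{\mathit{coh}}$ & $R_{1/2}(d)$ & $0.444$ & $\sim4/\kappa$\\
optimal simulator for $S_{\mathit{meas}}$ & $R_1(d)$ & $0.693$ & $\sim8/\kappa$
\end{tabular}
\end{center}
For $\kappa\le25/9$ the last two exponents both equal $\gamma$. For larger $\kappa$, preserving coherence takes strictly more copies, and in the limit twice as many.

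All intermediate values of $c$ occur. Measure a second qubit, run $S_{\mathit{meas}}$ with parameter $\kappa$ on outcome $0$, and run $S_{\mathit{coh}}$ with a parameter $\kappa'\in[1,\kappa]$ on outcome $1$. The Kraus span is the direct sum of the two spans. Hence $d$ is unchanged and $c=(\kappa'-1)/(\kappa'+1)$.

\subsection{Dice Rolling and MAJ-SAT}
The dice roller of~\cite[Section~5.1]{GUK} applies Hadamard gates to two qubits and conditions on their not being in state $\ket{11}$. On these qubits $B=\I-\proj{{-}{-}}$, so $d=1$. No number of copies achieves an error below $\frac12$ on all inputs. If the two qubits are initialised first, then $B=\frac34\I$, and $\hat S$ is an exact observation-free replacement.

The MAJ-SAT routine of~\cite[Section~5.2]{GUK} initialises all its variables, so it also has $d=0$. This example shows why no bound on circuit size should be expected in general. An efficient procedure that turns postselected circuits into small equivalent circuits would give $\mathsf{BQP}=\mathsf{PostBQP}=\mathsf{PP}$~\cite{Aaronson}.

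\section{Conclusion}\label{sec:conclusion}
We extended the correspondence of~\cite{GUK} from terminal rewards to the distribution of entire runs, and we determined the optimal exponents for eliminating observations, both exactly and approximately. Two quantitative questions remain open. For approximate simulation with $a>0$, we have not determined the effect of a promise $z>a$. Without an environment, we have located the exponent only within a factor of two. Programs with nondeterministic choice are not treated here.

\appendix
\section{Appendix}\label{app}

\subsection{Proofs Concerning Hoisting}\label{app:hoist}

\begin{lemma}\label{lem:move}
Let $R$ have the moves $(\cA_m,R_m)$, and let $Q$ be a predicate. Put $A=\qwlp RQ$ and $A_m=\qwlp{R_m}Q$. Then $\hoist(R,Q)$ has moves $(\hat\cA_m,\hoist(R_m,Q))$ that satisfy
\[ \hat\cA_m(A^{1/2}\sigma A^{1/2})=A_m^{1/2}\cA_m(\sigma)A_m^{1/2}\qquad\text{for all }\sigma . \]
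\end{lemma}
\begin{proof}
We use induction on $R$, for all $Q$ at once. The cases $\done$ and $\kw{skip}$ are immediate.
\begin{itemize}
\item For a unitary, $A=U^\dagger QU$, and so $UA^{1/2}=Q^{1/2}U$.
\item For an observation, $A=OQO$, and Lemma~\ref{lem:tilt} gives $\hat M_1A^{1/2}=Q^{1/2}O$.
\item For $q:=0$, let $O=\proj0_q$ and $E_j=\ket0\bra j_q$. Let $Q_0=\bra0_qQ\ket0_q$, an operator on the other variables. Then $A=\I_q\otimes Q_0$ and $OQO=\proj0\otimes Q_0$. Hence $E_jA^{1/2}=(OQO)^{1/2}E_j$. The previous case now gives $\hat M_1E_jA^{1/2}=Q^{1/2}OE_j=Q^{1/2}E_j$, and we sum over $j$.
\item For a measure statement, the claim is Lemma~\ref{lem:tilt}.
\item For a loop $W$ with body $S'$, we have $A=L$, $A_0=Q$ and $A_1=\qwlp{S'}L$. The identity follows from Lemma~\ref{lem:tilt} and~\eqref{eq:fix}. The remainder after outcome $1$ is $\hoist(S',L);\hoist(W,Q)\equiv\hoist(S';W,Q)$.
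\item For $S_1;S_2$, apply the induction hypothesis to $S_1$ and $\qwlp{S_2}Q$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoist}]
Let $\pi$ be a finite record that leaves the remainder $R$. Write $\cA_\pi$ and $\hat\cA_\pi$ for the compositions of its maps in $S$ and $\hat S$. Iterating Lemma~\ref{lem:move} with $Q=\I$ gives
\begin{equation}\label{eq:telescope}
 \hat\cA_\pi(B^{1/2}\rho B^{1/2})=B_R^{1/2}\cA_\pi(\rho)B_R^{1/2}.
\end{equation}
By the Markov property and~\eqref{eq:dual}, the probability that $S$ follows $\pi$ and never reaches $\err$ is $\tr(B_R\cA_\pi(\rho))$. By~\eqref{eq:telescope}, division by $\tr(B\rho)$ turns this into $\tr\hat\cA_\pi(\hat\rho)$, the probability that $\hat S$ follows $\pi$.

The conditional probabilities sum to $1$ over the records of any fixed length. So, almost surely, no inserted conditional of $\hat S$ has outcome $0$. The two distributions agree on all cylinder sets and are therefore equal. This proves the first item. Normalising~\eqref{eq:telescope} proves the second, where $B_\done=\I$.

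Summing~\eqref{eq:telescope} over the records that end upon reaching $\done$ gives $\EE_{\hat S}(B^{1/2}\rho B^{1/2})=\EE_S(\rho)$. This also holds if $\tr(B\rho)=0$, since both sides then vanish. By~\eqref{eq:dual}, the third item follows for $\mathit{qwp}$. For $\mathit{qwlp}$, use $\qwlp SP=B-\qwp S{\I-P}$ and $\qwlp{\hat S}P=\I-\qwp{\hat S}{\I-P}$, which are also consequences of~\eqref{eq:dual}.
\end{proof}

\subsection{Proofs Concerning the Lower Bound}\label{app:lower}

We first rewrite the exponents. Then we bound the error in two problems on a single qubit, and finally we embed both problems into an arbitrary program.

\begin{lemma}\label{lem:rate}
For $0<d<1$, $\gamma=\arcosh(1/d)$ and $\lambda\in\{\frac12,1\}$,
\[ R_\lambda(d)=\inf_{g>\gamma}\frac{\gamma\ln\cosh g}{g-\lambda\gamma}. \]
\end{lemma}
\begin{proof}
Let $t=\lambda\gamma$ and $k(g)=\ln\cosh g/(g-t)$. Letting $g\to\infty$ shows $\inf_{g>t}k(g)\le1$. A number $s\in[0,1]$ is at most this infimum iff $sg-\ln\cosh g\le st$ for all $g>t$. That inequality always holds for $g\le t$, so the condition is $J(s)\le st$. Thus $\inf_{g>t}k(g)=\beta(t)$, which settles $\lambda=1$.

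For $\lambda=\frac12$ it remains to see that $k$ is nonincreasing on $(\gamma/2,\gamma]$. There the numerator of $k'$ is
\[ (g-\tfrac\gamma2)\tanh g-\ln\cosh g\ \le\ \tfrac g2\tanh g-\int_0^g\tanh u\,du\ \le\ 0, \]
because $\tanh$ is concave on $[0,\infty)$.
\end{proof}

For $0<d<1$, let $K_d=\diag(\sqrt{1-d},\sqrt{1+d})$, and let $\pi_d(\rho)=K_d\rho K_d/\tr(K_d^2\rho)$ for qubit states $\rho$.

\begin{lemma}\label{lem:qubit}
Let $\Psi$ be a channel from $n$ qubits to one, and let $\varepsilon>0$. Suppose that $\frac12\|\Psi(\rho^{\otimes n})-\pi_d(\rho)\|_1\le\varepsilon$ holds for all diagonal states (case $\lambda=1$) or for all pure states (case $\lambda=\frac12$). Then for all $g>\gamma=\arcosh(1/d)$,
\begin{equation}\label{eq:lower}
 \frac{1-d^2}{8d}\le\varepsilon^{\,1-\lambda\gamma/g}\,(\cosh g)^{(n+1)\gamma/g}.
\end{equation}
\end{lemma}
\begin{proof}
For $\theta\in\mathbb C$, put $\alpha_0=\cos(\theta/2)$, $\alpha_1=\sin(\theta/2)$ and $w=|\alpha_0|^2+|\alpha_1|^2=\cosh(\im\theta)$. Let
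\[ \rho_\theta=\begin{pmatrix}\alpha_0^2&0\\0&\alpha_1^2\end{pmatrix}\ \text{ if }\lambda=1,\qquad
 \rho_\theta=\begin{pmatrix}\alpha_0^2&\alpha_0\alpha_1\\\alpha_0\alpha_1&\alpha_1^2\end{pmatrix}\ \text{ if }\lambda=\tfrac12 . \]
In both cases $\tr\rho_\theta=1$ and $\|\rho_\theta\|_1=w$. Define
\[ Q_\theta=\diag\bigl(-(1+d)\alpha_1^2,\ (1-d)\alpha_0^2\bigr),\qquad f(\theta)=\tr\bigl(Q_\theta\Psi(\rho_\theta^{\otimes n})\bigr). \]
Then $f$ is entire and $2\pi$-periodic, $\|Q_\theta\|\le2w$, and
\begin{equation}\label{eq:orth}
 \tr(Q_\theta K_d\rho_\theta K_d)=0 .
\end{equation}
For real $\theta$, the hypothesis applies to $\rho_\theta$, so~\eqref{eq:orth} gives $|f(\theta)|\le4\varepsilon$. At $\theta=i\gamma$ we have $\alpha_0^2=\frac{1+d}{2d}$ and $\alpha_1^2=-\frac{1-d}{2d}$. Hence $Q_{i\gamma}=\frac{1-d^2}{2d}\I$, and trace preservation gives $f(i\gamma)=\frac{1-d^2}{2d}$. By the three-lines inequality, it now suffices to show
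\begin{equation}\label{eq:growth}
 |f(\theta)|\le4\varepsilon^{1-\lambda}w^{n+1}\qquad\text{for all }\theta\in\mathbb C .
\end{equation}
For $\lambda=1$ this holds because $\Psi$ contracts the trace norm.

For $\lambda=\frac12$, write $\rho_\theta=w\ket u\bra v$ with unit vectors $u,v$. Let $u',v'$ be the normalisations of $K_du,K_dv$. By~\eqref{eq:orth}, $\bra{v'}Q_\theta\ket{u'}=0$. Let $W$ be an isometric dilation of $\Psi$. The hypothesis for $\proj u$ gives $\bra{u'}\Psi(\proj u^{\otimes n})\ket{u'}\ge1-\varepsilon$. Therefore $Wu^{\otimes n}=u'\otimes e_u+r_u$ with $\|e_u\|\le1$ and $\|r_u\|\le\sqrt\varepsilon$, and likewise for $v$. It follows that
\[ w^{-n}f(\theta)=\langle Wv^{\otimes n},\,Q_\theta Wu^{\otimes n}\rangle=\langle r_v,\,Q_\theta Wu^{\otimes n}\rangle+\langle v'\otimes e_v,\,Q_\theta r_u\rangle . \]
Each of the last two terms has modulus at most $2w\sqrt\varepsilon$. This proves~\eqref{eq:growth}.
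\end{proof}

We now return to the program $S$. The values $\bra\varphi B\ket\varphi$ on unit vectors form an interval with closure $[a,b]$. So for any $a<a_0<a_1<b$ there are unit vectors $\varphi_0,\varphi_1$ with $\bra{\varphi_i}B\ket{\varphi_i}=a_i$. They give the following states on $\HH\otimes\Henv$:
\begin{equation}\label{eq:flags}
 \sigma_0=\proj{\varphi_0}\otimes\proj0,\qquad \sigma_j=\proj{\varphi_1}\otimes\proj j\quad(j=1,2).
\end{equation}
We write $\tilde d=(a_1-a_0)/(a_1+a_0)$.

\begin{proof}[Proof of the lower bound on $\varepsilon_n$ in Theorem~\ref{thm:main}]
Let $0<d<1$. If $\varepsilon=\varepsilon_n$ satisfies~\eqref{eq:lower} for all $n$ and $g$, with some parameters $(d',\lambda)$, then Lemma~\ref{lem:rate} gives $\limsup-\frac1n\ln\varepsilon_n\le R_\lambda(d')$. We establish this for $(d,1)$ and, when $c>0$, for $(c,\frac12)$.

\emph{The parameters $(d,1)$.} Encode a qubit by measuring it and preparing $\sigma_0$ or $\sigma_1$. Decode an output by measuring whether the environment is in state $\ket0$. For a diagonal state $\rho$, the decoded posterior of its encoding is $\pi_{\tilde d}(\rho)$. Composing a simulator with these channels gives a channel $\Psi$ as in Lemma~\ref{lem:qubit}, with no larger error. Hence $\varepsilon_n$ satisfies~\eqref{eq:lower} for $(\tilde d,1)$. Now let $a_0\to a$ and $a_1\to b$.

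\emph{The parameters $(c,\frac12)$.} We look for two inputs between which $\FF$ preserves coherence. Let $\FF^*(\tau)=\tr_{\HH_\bot}(V\tau V^\dagger)$ denote the complementary map, whose adjoint is $h\mapsto V^\dagger(\I\otimes h)V$. For $0<\eta<c$, the set
\[ \{V^\dagger(\I\otimes h)V+Y\ \mid\ h,Y\text{ Hermitian},\ \|h\|\le1/\eta,\ \|Y\|\le c-\eta\} \]
is convex and weak$^*$-compact, and it does not contain $\I$. By the Hahn--Banach theorem, there is a Hermitian trace class operator $\tau$ with $\|\tau\|_1=1$ and
\[ \tr\tau>\|\FF^*(\tau)\|_1/\eta+c-\eta . \]
In particular, $\|\FF^*(\tau)\|_1\le\eta$ and $\tr\tau>c-\eta$. For each fixed $h$ we also have $\tr\tau\le\|\I-V^\dagger(\I\otimes h)V\|+\eta\|h\|$. Thus $\tr\tau\to c$ as $\eta\to0$.

Split $\tau=\tau_0-\tau_1$ into its positive and negative parts, and let $\chi_i\in\HH\otimes\ell^2$ purify $\tau_i$. Then
\[ \|\chi_0\|^2\to\frac{1+c}2,\qquad\|\chi_1\|^2\to\frac{1-c}2>0 . \]
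The marginal of $V\chi_i$ on $\GG$ is $\omega_i=\FF^*(\tau_i)$, and $\|\omega_0-\omega_1\|_1\le\eta$. Let $\Omega_i\in\GG\otimes\overline\GG$ be the vector corresponding to the Hilbert--Schmidt operator $\omega_i^{1/2}$. It also purifies $\omega_i$, and $\|\Omega_0-\Omega_1\|^2\le\eta$ by the Powers--St{\o}rmer inequality. Since $\|\Omega_i\|^2=\tr(B\tau_i)\ge a\|\chi_i\|^2$ stays away from zero,
\begin{equation}\label{eq:overlap}
 \langle\Omega_j,\Omega_i\rangle/\|\Omega_0\|^2\to1\qquad(i,j\in\{0,1\}).
\end{equation}
A partial isometry from $\HH_\bot\otimes\ell^2$ to $\overline\GG$ takes $V\chi_i$ to $\Omega_i$. Extend it to an isometry $U_i$ into $\GG'=\overline\GG\oplus(\HH_\bot\otimes\ell^2)$ by sending its kernel to the second summand.

Identify $\Henv$ with $\ell^2\otimes\mathbb C^2$. Encode a qubit by the isometry $\ket i\mapsto\chi_i\otimes\ket i/\|\chi_i\|$. Decode by applying the isometry $\sum_iU_i\otimes\proj i$ and discarding $\GG'$. The composition of the encoding, $\FF\otimes\mathrm{id}$ and the decoding is
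\[ \ket i\bra j\ \longmapsto\ \frac{\langle\Omega_j,\Omega_i\rangle}{\|\chi_i\|\,\|\chi_j\|}\,\ket i\bra j . \]
After division by $\|\Omega_0\|^2$, this map converges to a positive multiple of $\rho\mapsto K_c\rho K_c$, by~\eqref{eq:overlap}. As $K_c$ is invertible, the decoded posterior converges to $\pi_c(\rho)$ uniformly in $\rho$. For fixed $n$, we thus obtain qubit channels whose error with respect to $\pi_c$ is at most $\varepsilon_n+o(1)$ as $\eta\to0$. Lemma~\ref{lem:qubit} shows that $\varepsilon_n$ satisfies~\eqref{eq:lower} for $(c,\frac12)$.
\end{proof}

\subsection{Proofs Concerning the Upper Bound}\label{app:upper}

Fix $n\ge1$. For $0<d<1$ and a real polynomial $f$ of degree at most $n$, put
\[ w_d(\zeta)=\frac{|d+\zeta|+|d-\zeta|}{2d},\qquad N_d(f)=\sup_{\zeta\in\mathbb C}\frac{|f(\zeta)|}{w_d(\zeta)^n}. \]
The weight $w_d$ is $(1/d)$-Lipschitz and at least $\max\{1,|\zeta|/d\}$. It is an even convex function of $\zeta/d$, so $N_{d'}\le N_d$ for $d'\le d$. We say that a Hermitian operator $F$ on $n$ copies \emph{represents} the function $\rho\mapsto\tr(F\rho^{\otimes n})$ on states.

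\begin{lemma}\label{lem:poly}
Let $f$ be a real polynomial of degree at most $n$.
\begin{enumerate}
\item For Hermitian $A$ with $\|A\|\le d$, the function $f(\tr(A\rho))$ is represented by an operator of norm at most $(n+1)N_d(f)$ that depends norm-continuously on $A$.
\item $N_d(f')\le(en/d)\,N_d(f)$.
\item If $f(1)=0$, then $N_d\bigl(f(\zeta)/(1-\zeta)\bigr)\le(e^2n/d)\,N_d(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $f(\zeta)=\sum_jf_j\binom nj\alpha_+^j\alpha_-^{n-j}$ with $\alpha_\pm=(d\pm\zeta)/(2d)$ and real $f_j$. The sum is a homogeneous polynomial in $(\alpha_+,\alpha_-)$. Its modulus is at most $N_d(f)(|\alpha_+|+|\alpha_-|)^n$ when $\alpha_++\alpha_-=1$, and hence on all of $\mathbb C^2$ by homogeneity and continuity. Cauchy's estimate on the torus $|\alpha_+|=j/n$, $|\alpha_-|=1-j/n$ gives
\[ |f_j|\binom nj(j/n)^j(1-j/n)^{n-j}\le N_d(f), \]
with $0^0=1$. The factor after $|f_j|$ is the largest of the $n+1$ probabilities of a binomial distribution. Thus $|f_j|\le(n+1)N_d(f)$.

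Let $A_\pm=(d\I\pm A)/(2d)$ and $F=\sum_{s\in\{+,-\}^n}f_{j(s)}A_{s_1}\otimes\dots\otimes A_{s_n}$, where $j(s)$ counts the plus signs. Then $F$ represents the function. The tensor products are positive and sum to $\I$, so $\|F\|\le\max_j|f_j|$.

2. On the circle of radius $d/n$ around $\zeta$ we have $w_d^n\le(1+1/n)^nw_d(\zeta)^n$. Apply Cauchy's estimate.

3. The bound is immediate where $|1-\zeta|\ge d/n$. For $\zeta$ inside this disc, we have $w_d^n\le(1+2/n)^nw_d(\zeta)^n$ on its boundary. Apply the maximum principle.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $0<r<R_\lambda(d)$. There are $C,\eta>0$ and, for each $n$, a real polynomial $p$ of degree at most $n$ with
\[ p(1)=1,\qquad\max_{[-d,d]}|p|\le Ce^{-rn},\qquad N_d(p)\le Ce^{-(1-\lambda)rn-\eta n}. \]
\end{lemma}
\begin{proof}
Let $\gamma=\arcosh(1/d)$ and $s=r/\gamma$. Since $s<\beta(\lambda\gamma)\le1$, the number $\eta=\lambda r-J(s)$ is positive. Put $k=\lfloor sn\rfloor$ and $p(\zeta)=T_k(\zeta/d)/T_k(1/d)$, where $T_k(\cos\theta)=\cos k\theta$ is the Chebyshev polynomial. For $\zeta=d\cos\theta$ and $g=|\im\theta|$, we have $w_d(\zeta)=\cosh g$ and
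\[ |p(\zeta)|\le\frac{\cosh kg}{\cosh k\gamma}\le2e^\gamma e^{n(sg-r)} . \]
Taking $g=0$ gives the bound on $[-d,d]$. Dividing by $(\cosh g)^n$ gives $N_d(p)\le2e^\gamma e^{n(J(s)-r)}$, which is the last bound.
\end{proof}

Let $\Sym$ be the channel that permutes the copies uniformly at random. Precomposing a map with $\Sym$ averages its effect over permutations and does not change its values on tensor powers.

\begin{lemma}\label{lem:sym}
Two operators that represent the same function have the same average over permutations of the copies.
\end{lemma}
\begin{proof}
Let $F$ be the difference of the averages, acting on $k$ copies. For states $\rho_i$, the polynomial $\tr(F(\sum_it_i\rho_i)^{\otimes k})$ vanishes for all $t_i\ge0$. Its coefficient of $t_1\cdots t_k$ is $k!\,\tr(F\,\rho_1\otimes\dots\otimes\rho_k)$. Product states span a dense subspace of the trace class, so $F=\Z$.
\end{proof}

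\begin{proof}[Proof of the upper bound on $\varepsilon_n$ in Theorem~\ref{thm:main}]
Let $0<d<1$ and $0<r<\min\{R_1(d),R_{1/2}(c)\}$. We show that $\varepsilon_{n+1}=O(n^2e^{-rn})$. Implied constants may depend on $S$ and $r$, but not on $n$ or $\rho$.

\emph{Normalisation.} Multiply $\FF$ and $B$ by $2/(a+b)$, and scale $V$ accordingly. This changes neither the posterior nor $\KK$. Now $B=\I-X$ with $\|X\|=d$. Choose $c_1\in(0,d]$ and a Hermitian $h$ such that
\[ r<R_{1/2}(c_1),\qquad Y:=\I-V^\dagger(\I\otimes h)V\ \text{ has }\ \|Y\|\le c_1 . \]
If $c=d$, take $c_1=d$ and $h=\I$. Otherwise take $c_1$ slightly above $c$, and note that passing to the Hermitian part of $h$ does not increase $\|Y\|$.

From here on, all maps and operators are extended by the identity on $\Henv$. For a state $\rho$, put $x=\tr(X\rho)$ and $y=\tr(Y\rho)$. Number the copies $0,\dots,n$. For a map $\cA$ on copy $0$ and an operator $F$ on the other copies, let $\cA\otimes[F]$ be the map given by $\rho\otimes\sigma\mapsto\tr(F\sigma)\,\cA(\rho)$.

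\emph{Rejection sampling.} Let $\Phi_0$ be rejection sampling on copies $0,\dots,n-1$, with copy $n$ discarded. Its first trial contributes $\frac1{1+d}\FF\otimes[\I]$. Hence
\begin{equation}\label{eq:room}
 \Phi_0-\tfrac12\FF\otimes[\I]\quad\text{is CP}.
\end{equation}
Summing the geometric series gives
\begin{equation}\label{eq:base}
 \Phi_0(\rho^{\otimes(n+1)})=(1-p_0(x))\post(\rho),\qquad p_0(\zeta)=\Bigl(\frac{d+\zeta}{1+d}\Bigr)^n .
\end{equation}
Here $p_0(1)=1$, and $N_d(p_0)\le(2d/(1+d))^n$ is exponentially small.

\emph{Scalar corrections.} Take $p$ from Lemma~\ref{lem:cheb} for the parameters $(d,1)$, and $q$ for the parameters $(c_1,\frac12)$. Define functions of $\rho$ by
\[ \Delta=\int_0^1p'(tx+(1-t)y)\,dt,\qquad u=\frac{p_0(x)-p(x)}{1-x}-\Delta,\qquad v=\frac{p(y)-q(y)}{1-y}+\Delta . \]
Since $(x-y)\Delta=p(x)-p(y)$, they satisfy
\begin{equation}\label{eq:key}
 (1-x)u+(1-y)v=p_0(x)-q(y).
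\end{equation}
The numbers $N_d(p_0)$, $N_d(p)$, $N_{c_1}(p)$ and $N_{c_1}(q)$ are all exponentially small. By items~1 and~3 of Lemma~\ref{lem:poly}, the two fractions are represented by operators of norm $o(1)$. The same holds for $\Delta$: apply items~1 and~2 with $A=tX+(1-t)Y$, which has norm at most $d$, and integrate over $t$. Thus $u$, $v$ and $q(y)$ are represented by Hermitian operators on $n$ copies with
\begin{equation}\label{eq:norms}
 \|F_u\|=o(1),\qquad\|F_v\|=o(1),\qquad\|F_q\|=O(e^{-rn/2}).
\end{equation}
On states, $q(y)$ and $v$ obey stronger bounds. Lemma~\ref{lem:cheb}, Markov's inequality and $1-y\ge1-d$ give
\begin{equation}\label{eq:values}
 q(y)=O(e^{-rn}),\qquad v=O(n^2e^{-rn}).
\end{equation}

\emph{A trace-preserving approximation.} Define the bounded maps
\[ \mathcal D(\rho)=\tr_\GG\bigl((\I\otimes h)V\rho V^\dagger\bigr),\quad \mathcal L(\rho)=\tfrac12\FF(B^{-1}\rho+\rho B^{-1}),\quad \mathcal N(\rho)=\FF(B^{-1}\rho B^{-1}). \]
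Their effects are $\I-Y$, $\I$ and $B^{-1}$. Put
\[ \Phi_1=\Phi_0+\FF\otimes[F_u]+\mathcal D\otimes[F_v]+\mathcal L\otimes[F_q]. \]
From $\FF(\rho)=(1-x)\post(\rho)$, \eqref{eq:base} and~\eqref{eq:key}, we get
\[ \Phi_1(\rho^{\otimes(n+1)})=\bigl(1-q(y)-(1-y)v\bigr)\post(\rho)+v\,\mathcal D(\rho)+q(y)\,\mathcal L(\rho). \]
By~\eqref{eq:values}, this is within $O(n^2e^{-rn})$ of $\post(\rho)$ in trace norm. Its trace is exactly $1$ for every state $\rho$. By Lemma~\ref{lem:sym}, $\Phi_1\circ\Sym$ therefore has effect $\I$.

\emph{Complete positivity.} Let $\Phi_2=\Phi_1+\mathcal N\otimes[F_q^2]$. It is the sum of the map in~\eqref{eq:room} and the two maps
\begin{align*}
 \Theta_1&=\tfrac14\FF\otimes[\I]+\FF\otimes[F_u]+\mathcal D\otimes[F_v],\\
 \Theta_2&=\tfrac14\FF\otimes[\I]+\mathcal L\otimes[F_q]+\mathcal N\otimes[F_q^2].
\end{align*}
Consider the operator $Z=\frac14\I+\I\otimes F_u+h\otimes F_v$ on $\GG$ and the copies $1,\dots,n$. Then $\Theta_1(\sigma)$ is the partial trace of $Z\,V\sigma V^\dagger$ over these factors. By~\eqref{eq:norms}, $Z$ is positive for large $n$, and then $\Theta_1$ is CP. Next let $G=\I+2B^{-1}\otimes F_q$. Expanding the product shows $\Theta_2(\sigma)=\frac14(\FF\otimes[\I])(G\sigma G)$, so $\Theta_2$ is CP as well. Hence $\Phi_2$ is CP for large $n$.

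\emph{The simulator.} The effect of $\Phi_2\circ\Sym$ lies between $\I$ and $(1+\nu)\I$, where $\nu=\|B^{-1}\|\,\|F_q\|^2=O(e^{-rn})$. So $(\Phi_2\circ\Sym)/(1+\nu)$ has effect $\I-\Xi$ with $\Z\sqsubseteq\Xi\sqsubseteq\nu\I$. Adding the map $\sigma\mapsto\tr(\Xi\sigma)\,\omega$, for any fixed output state $\omega$, gives a channel $\Phi$. On tensor powers, each of the three changes from $\Phi_1$ to $\Phi$ has trace norm at most $\nu$. Thus $\Phi$ has error $O(n^2e^{-rn})$. Letting $r$ increase to $\min\{R_1(d),R_{1/2}(c)\}$ completes the proof.
\end{proof}

\subsection{Proofs Concerning Exact Simulation and Rewards}\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $d=0$, rejection sampling never fails. Let $d>0$.

\emph{Upper bound.} Rejection sampling gives $\delta_n^z\le(1-z/b)^n$, which suffices if $d=1$. For $d<1$, use the normalisation and notation of Appendix~\ref{app:upper}, but now put $u=(p_0(x)-x^n)/(1-x)$. Since $N_d(\zeta^n)\le d^n$, Lemma~\ref{lem:poly} gives a representing operator with $\|F_u\|\le\frac12$ for all $n\ge n_0(d)$. By~\eqref{eq:room}, the map $\Phi'=(\Phi_0+\FF\otimes[F_u])\circ\Sym$ is then CP, and by~\eqref{eq:base}
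\[ \Phi'(\rho^{\otimes(n+1)})=(1-x^n)\post(\rho). \]
By Lemma~\ref{lem:sym}, its effect is the permutation average of $\I-\I\otimes X^{\otimes n}$, which is at most $(1+d^n)\I$. So $\Phi'/(1+d^n)$ is an exact simulator. It fails with probability $(d^n+x^n)/(1+d^n)\le2d^n$. Hence $\delta^z_{n+1}\le2d^n$ for $n\ge n_0(d)$. The finitely many smaller $n$ are absorbed in the constant $C$.

\emph{Lower bound.} Take the states~\eqref{eq:flags} with $a_1>z$. Let $\rho_t=(1-t)\sigma_0+t\sigma_1$ and $\ell(t)=\tr(B\rho_t)=(1-t)a_0+ta_1$. The failure probability of an exact simulator on $\rho_t^{\otimes n}$ is a polynomial
\[ f(t)=\sum_jf_j\,t^j(1-t)^{n-j}\qquad\text{with all }f_j\ge0 . \]
The probability of success with the environment in state $\ket1$ is a polynomial $k(t)$. Exactness gives $k(t)\ell(t)=(1-f(t))\,ta_1$ for all $t\le1$ near $1$, and hence identically. At the root $t_0=-a_0/(a_1-a_0)<0$ of $\ell$, we conclude that $f(t_0)=1$. Thus $\sum_jf_j|t_0|^j(1-t_0)^{n-j}\ge1$. Comparing term by term, we obtain for $0<t<1$
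\[ f(t)\ge\min\Bigl\{\frac t{|t_0|},\frac{1-t}{1-t_0}\Bigr\}^n=\min\Bigl\{\frac{\ell(t)}{a_0}-1,\ 1-\frac{\ell(t)}{a_1}\Bigr\}^n . \]
The first entry increases with $t$ and the second decreases. Both equal $\tilde d$ when $\ell(t)=2a_0a_1/(a_0+a_1)$. So the supremum of the right-hand side over $\ell(t)>z$ is $\min\{\tilde d,1-z/a_1\}^n$. Let $a_0\to a$ and $a_1\to b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
For the upper bound, use rejection sampling and output a fixed state on failure.

For the lower bound, fix $t\in(z/b,1)$ and take the states~\eqref{eq:flags} with $ta_1>z$. The two states $(1-t)\sigma_0+t\sigma_j$, for $j=1,2$, are admissible. Their $n$-th tensor powers have distance $1-(1-t)^n$. Their posteriors have distance $ta_1/((1-t)a_0+ta_1)$, which tends to $1$ as $a_0\to0$. Contractivity and the triangle inequality give $2\varepsilon_n^z\ge(1-t)^n$. Let $t\to z/b$.
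\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rewards}]
Given a simulator, prepare the environments in $\ket0$, discard the output environment, and measure whether the output is $\ket\bot$. The resulting Kraus operators map $\HH^{\otimes n}$ either into $\HH$ or into $\mathbb C\ket\bot$. Tensoring their outputs with fixed unit vectors turns them into a measurement on $\HH^{\otimes n}$ that leaves the result in the first copy. Let $T$ perform this measurement, followed by $\kw{skip}$ for outcomes of the first kind and by an endless loop for those of the second. The rewards of $T$ are the expectations of $P\oplus0$ and $P\oplus1$ in the output of the simulator. Hence $\varepsilon_n^\circ\le\varepsilon_n$. By Theorem~\ref{thm:main} and $c\le d$, all limit points are at least $R_{1/2}(d)$.

For the other direction, write the nonconstant reward as $v(\rho)=\tr(A\rho)/\tr(B\rho)$ with a predicate $A$. Choose states $\rho_0,\rho_1$ such that the values $a_i=\tr(B\rho_i)$ satisfy $a_0<a_1$ and are as close to $a$ and $b$ as we like. We may assume $v(\rho_0)\ne v(\rho_1)$. Otherwise, mix into $\rho_1$ a small amount of a state with a different value of $v$.

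The corresponding reward of a program $T$ is $\tr(F\rho^{\otimes n})$ for a predicate $F$. Suppose that $T$ has error at most $\varepsilon$, and put
\[ \rho_\theta=\cos^2(\theta/2)\rho_0+\sin^2(\theta/2)\rho_1,\qquad f(\theta)=\tr(B\rho_\theta)\tr(F\rho_\theta^{\otimes n})-\tr(A\rho_\theta). \]
Then $|f|\le\varepsilon$ on $\mathbb R$, and $|f(\theta)|\le2\cosh(\im\theta)^{n+1}$ on $\mathbb C$. Let $\tilde d=(a_1-a_0)/(a_1+a_0)$ and $\tilde\gamma=\arcosh(1/\tilde d)$. We have $\tr(B\rho_{i\tilde\gamma})=0$, and therefore
\[ |f(i\tilde\gamma)|=a_0\cosh^2(\tilde\gamma/2)\,|v(\rho_0)-v(\rho_1)|>0 . \]
This number depends on neither $n$ nor $T$. The three-lines inequality and Lemma~\ref{lem:rate} give $\limsup-\frac1n\ln\varepsilon_n^\circ\le R_1(\tilde d)$. Finally let $\tilde d\to d$.
\end{proof}

\end{document}
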